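\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SpC}{\Sp_{2n}(\C)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{Rem}[theorem]{Remark}

\title{Holomorphic Factorization in the Symplectic Group\\ by Way of a Single Pivot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Schott's theorem: a null-homotopic holomorphic mapping from a
$d$-dimensional reduced Stein space to $\SpC$ is a product of holomorphic elementary
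symplectic matrices, whose number is bounded in terms of $n$ and $d$. Earlier proofs use the
Oka principle to prescribe a whole row of the matrix. Here it is only used to make one entry
nowhere zero. This is an open condition, and a dominating spray for it is given by an explicit
formula.
\end{abstract}

\tableofcontents

\section{Introduction}

Gauss elimination writes a complex matrix of determinant one as a product of elementary
matrices. When the entries depend on parameters, a pivot may vanish for some parameter values,
and the process breaks down. For polynomial entries the factorization can really fail in
$\SL_2$, as Cohn \cite{Co66} discovered, while Suslin \cite{Sus77} established it in $\SL_n$ for
$n\geq 3$. For continuous entries on a finite dimensional normal space, the only obstruction is
the homotopy class of the matrix, by a theorem of Vaserstein \cite{Vas88}. Gromov \cite{Gro89}
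raised the holomorphic question under the name \emph{Vaserstein problem}, and Ivarsson and
Kutzschebauch \cite{IK12} solved it on all finite dimensional reduced Stein spaces.

For the symplectic group, the polynomial case is due to Kope\u{\i}ko \cite{Kop78} and the
continuous case to Ivarsson, Kutzschebauch and L{\o}w \cite{IKL20}. These three authors treated
holomorphic mappings into $\Sp_4(\C)$ in \cite{IKL23}, and Schott \cite{Sch22} settled the
problem for every size. Huang, Kutzschebauch and Tran \cite{HKT25} then found a considerably
shorter proof, the simplest one we are aware of. A survey of the subject is \cite{HK25}.

The purpose of this article is a further simplification. To state the theorem, write vectors of
$\C^{2n}$ as pairs $(a,c)$ of column vectors in $\C^n$, and let $\SpC$ be the group of matrices
preserving the form
$$\omega\bigl((a,c),(a',c')\bigr)=a^Tc'-c^Ta'.$$
Let $\Sym_n$ be the space of complex symmetric $n\times n$ matrices. The entries on and above
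the diagonal identify it with $\C^{n(n+1)/2}$. The \emph{elementary symplectic matrices} are
$$L(Z)=\begin{pmatrix} I_n&0\\ Z&I_n\end{pmatrix}\quad\text{and}\quad
U(Z)=\begin{pmatrix} I_n&Z\\ 0&I_n\end{pmatrix},\qquad Z\in\Sym_n,$$
and for even $K$ we put
$$\Psi_K(Z_1,\dots,Z_K)=L(Z_1)U(Z_2)\cdots L(Z_{K-1})U(Z_K).$$
A mapping into $\SpC$ is \emph{null-homotopic} if it is homotopic to a constant. As the group is
path-connected, the constant may be taken to be $I_{2n}$.

\begin{theorem}[Holomorphic symplectic factorization, \cite{Sch22}]\label{thm:main}
For all $n\geq1$ and $d\geq0$ there is an even number $K=K(n,d)$ with the following property.
If $X$ is a reduced Stein space of dimension $d$ and $f:X\to\SpC$ is holomorphic and
null-homotopic, then there is a holomorphic mapping $G=(G_1,\dots,G_K):X\to(\Sym_n)^K$ with
$$f(x)=L(G_1(x))\,U(G_2(x))\cdots L(G_{K-1}(x))\,U(G_K(x)),\qquad x\in X.$$
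\end{theorem}

The hypothesis cannot be dropped, since $\Psi_K(tG)$, $0\leq t\leq 1$, joins such a product to
$I_{2n}$.

\subsection{Strategy of proof}

We keep the general plan of \cite{IK12}: start with a continuous factorization, improve it by
the Oka principle, and lower the size of the matrix by induction. What changes is the problem to
which the Oka principle is applied.

In \cite{IK12,IKL23,Sch22,HKT25} one looks for a holomorphic product of elementary matrices
with the same last row as $f$. In the symplectic case this is a system of $2n$ equations. One has
to find the singular set of the system, move the continuous solution off that set, stratify
$\C^{2n}\setminus\{0\}$, and construct a spray over each stratum. In \cite{Sch22} the last task
takes eight types of complete vector fields and a long induction. In \cite{HKT25} a larger class
of factors is admitted, so that over each of $2n$ strata the system reduces to one equation, and
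these factors are afterwards rewritten as elementary ones. Both papers take the case $n=1$ from
\cite{IK12}.

Gauss elimination, however, only needs an invertible pivot. We therefore replace the $2n$
equations by the one inequality
$$p_k(g,z):=\bigl(\Psi_k(z)^{-1}g\bigr)_{11}\neq0,\qquad g\in\SpC,\quad z\in(\Sym_n)^k .$$
It defines an open set $E_k\subset\SpC\times(\Sym_n)^k$, and a continuous factorization
$f=\Psi_k\circ F$ gives a lifting
\begin{center}
\begin{tikzcd}[column sep=large]
 & E_k \arrow[d,"\pi"]\\
X \arrow[ru,"{(f,F)}"] \arrow[r,"f"'] & \SpC
\end{tikzcd}
\end{center}
where $\pi(g,z)=g$. Since $E_k$ is open, $\pi$ is a submersion. Since $p_k$ is affine in each
scalar coordinate $z_j$, the vector fields $p_k\,\partial/\partial z_j$ are complete, and they
plainly span the tangent spaces of the fibers wherever $p_k\neq0$. So the Oka principle makes the
lifting holomorphic, and six row operations then reduce $n$ to $n-1$. There is no singular set
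and no stratification, and the case $n=1$ is proved along with the others. The two results we
quote, continuous factorization and the Oka principle, are also used in both earlier proofs.

Several of the ingredients have precedents. That functions affine in each variable give rise to
complete vector fields is an idea of \cite[Lemmas 5.2 and 5.3]{IK12}, where the fields are
tangent to a level set. Our flows have the form used to study complements of graphs of
meromorphic functions by Buzzard and Lu \cite{BL00}; see also \cite{Han14,Bus14}. Creating an
invertible pivot before eliminating is how rings of Bass stable rank one are handled in
\cite[Theorem 1.2]{IKL20}.

Section 2 recalls the two quoted results, carries out the elimination and proves
Theorem \ref{thm:main}. Section 3 supplies the spray.

\section{The factorization theorem}

The topological input is the following.

\begin{theorem}[Continuous factorization, {\cite[Theorem 1.3]{IKL20}}]\label{thm:cont}
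Let $Y$ be a normal topological space of finite covering dimension. Every null-homotopic
continuous mapping $Y\to\SpC$ is a finite product of elementary symplectic matrices with
continuous entries.
\end{theorem}

A uniform bound follows by the usual disjoint union argument (compare
\cite[Section 2.3]{Sch22}).

\begin{cor}\label{cor:cont}
There is an even number $k=k(n,m)$ such that every null-homotopic continuous mapping
$f:Y\to\SpC$ on a normal space of covering dimension at most $m$ equals $\Psi_k\circ F$ for some
continuous $F:Y\to(\Sym_n)^k$.
\end{cor}

\begin{proof}
Otherwise choose a counterexample $f_k:Y_k\to\SpC$ for every even $k$. The disjoint union of the
$Y_k$ is normal and of dimension at most $m$, and the $f_k$ define a null-homotopic mapping on
it. By Theorem \ref{thm:cont}, after inserting factors $L(0)$ and $U(0)$, this mapping has the
form $\Psi_k\circ F$ for some even $k$. Restriction to $Y_k$ gives a contradiction.
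\end{proof}

\subsection{Oka principle}

Only globally defined sprays on trivial bundles will occur.

\begin{defi}
Let $\pi:E\to B$ be a holomorphic submersion of complex manifolds. A \emph{dominating spray} for
$\pi$ is a holomorphic mapping $s:E\times\C^N\to E$ such that, for every $y\in E$,
\begin{itemize}
\item[(i)] $s(y,0)=y$, and $\pi(s(y,t))=\pi(y)$ for all $t\in\C^N$;
\item[(ii)] the derivative of $t\mapsto s(y,t)$ at $t=0$ maps $\C^N$ onto $\ker d\pi_y$.
\end{itemize}
A submersion with a dominating spray is \emph{elliptic}.
\end{defi}

\begin{theorem}[Oka principle, \cite{Gro89,For10a}]\label{thm:oka}
Let $\pi:E\to B$ be an elliptic submersion, $X$ a finite dimensional reduced Stein space and
$f:X\to B$ a holomorphic mapping. Every continuous lifting $X\to E$ of $f$ is homotopic, through
liftings of $f$, to a holomorphic lifting.
\end{theorem}

This is \cite[Theorem 8.3]{For10a} applied to the pullback $f^*E\to X$, whose sections are the
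liftings of $f$; see also \cite{For10b}. Surjectivity of $\pi$ plays no role, because $B$ can be
replaced by the open set $\pi(E)$.

\subsection{Finding and using a pivot}

Recall the function $p_k(g,z)=(\Psi_k(z)^{-1}g)_{11}$ and the open set $E_k=\{p_k\neq0\}$ from
the introduction. The next statement is proved in Section 3.

\begin{theorem}\label{thm:elliptic}
For every even $k$, the projection $\pi:E_k\to\SpC$ is an elliptic submersion.
\end{theorem}

Let $W=\{g\in\SpC: g_{11}\neq0\}$ be the set of matrices with a usable pivot.

\begin{cor}[Existence of a pivot]\label{cor:pivot}
Let $X$ and $f$ be as in Theorem \ref{thm:main} and put $k=k(n,2d)$. There is a homotopy
$F_t:X\to(\Sym_n)^k$, $0\leq t\leq1$, with $F_1$ holomorphic, such that the mappings
$$g_t(x)=\Psi_k(F_t(x))^{-1}f(x)$$
take their values in $W$ and $g_0\equiv I_{2n}$.
\end{cor}

\begin{proof}
The space $X$ is metrizable and has covering dimension at most $2d$. By Corollary
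\ref{cor:cont}, $f=\Psi_k\circ F_0$ with $F_0$ continuous. Then $g_0\equiv I_{2n}$, so
$p_k(f,F_0)\equiv1$ and $(f,F_0)$ is a lifting of $f$ to $E_k$. Theorems \ref{thm:elliptic} and
\ref{thm:oka} deform it through liftings $(f,F_t):X\to E_k$ to a holomorphic one. The condition
$(f(x),F_t(x))\in E_k$ says exactly that $g_t(x)\in W$.
\end{proof}

We turn to the elimination. Let $e_1,\dots,e_n$ be the standard basis of $\C^n$. Denote by
$\iota:\Sp_{2n-2}(\C)\to\SpC$ the embedding under which a matrix acts on the subspace
$\{a_1=c_1=0\}$ and fixes $(e_1,0)$ and $(0,e_1)$. Here $\Sp_0(\C)$ is the trivial group.
Writing $0\oplus Z$ for the matrix $Z$ bordered by a zero first row and column, we have
\begin{equation}\label{eq:iota}
\iota(L(Z))=L(0\oplus Z),\qquad \iota(U(Z))=U(0\oplus Z).
\end{equation}

\begin{lemma}[One step of Gauss elimination]\label{lem:gauss}
For $n\geq1$ there are holomorphic mappings $\tau:W\to(\Sym_n)^6$ and
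$\rho:W\to\Sp_{2n-2}(\C)$ such that
$$g=\Psi_6(\tau(g))\,\iota(\rho(g)),\qquad g\in W.$$
\end{lemma}

\begin{proof}
The elementary matrices act by $L(S)(a,c)=(a,c+Sa)$ and $U(S)(a,c)=(a+Sc,c)$. For $v,w\in\C^n$
with $v_j\neq0$, the symmetric matrix
$$\sigma_j(v,w)=\frac{we_j^T+e_jw^T}{v_j}-\frac{w^Tv}{v_j^2}\,e_je_j^T$$
satisfies $\sigma_j(v,w)\,v=w$.

Let $(a,c)=g(e_1,0)$ be the first column of $g\in W$, so that $a_1\neq0$. With
$$S_1=\sigma_1(a,e_1-c),\qquad S_2=\sigma_1(e_1,e_1-a),\qquad S_3=\sigma_1(e_1,-e_1)$$
we get
$$(a,c)\xrightarrow{\ L(S_1)\ }(a,e_1)\xrightarrow{\ U(S_2)\ }(e_1,e_1)
\xrightarrow{\ L(S_3)\ }(e_1,0).$$
Thus $h=L(S_3)U(S_2)L(S_1)g$ fixes $(e_1,0)$. Put $(a',c')=h(0,e_1)$. As $h$ preserves $\omega$,
$$c'_1=\omega\bigl((e_1,0),(a',c')\bigr)=\omega\bigl((e_1,0),(0,e_1)\bigr)=1.$$
With
$$S_4=\sigma_1(c',e_n-a'),\qquad S_5=\sigma_n(e_n,e_1-c'),\qquad S_6=\sigma_1(e_1,-e_n)$$
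we get
$$(a',c')\xrightarrow{\ U(S_4)\ }(e_n,c')\xrightarrow{\ L(S_5)\ }(e_n,e_1)
\xrightarrow{\ U(S_6)\ }(0,e_1).$$
These three operations fix $(e_1,0)$. This is clear for $U(S_4)$ and $U(S_6)$. For $L(S_5)$ we
need $S_5e_1=0$. The vector $w=e_1-c'$ has $w_1=0$. If $n=1$, then $w=0$ and $S_5=0$. If $n>1$,
then $w^Te_1=e_n^Te_1=0$, and the formula for $\sigma_n$ gives $S_5e_1=0$.

Consequently $U(S_6)L(S_5)U(S_4)h$ fixes both $(e_1,0)$ and $(0,e_1)$. It therefore preserves
their $\omega$-orthogonal complement $\{a_1=c_1=0\}$, and equals $\iota(\rho(g))$ for a unique
$\rho(g)\in\Sp_{2n-2}(\C)$. The asserted identity holds with $\tau(g)=(-S_1,\dots,-S_6)$. The
entries of $\tau(g)$ and $\rho(g)$ are polynomials in $1/g_{11}$ and the entries of $g$, hence
holomorphic on $W$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $n$, starting from the trivial group with $K(0,d)=0$. Let $n\geq1$, and take
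$k$, $F_t$ and $g_t$ from Corollary \ref{cor:pivot}. The mapping $g_1:X\to W$ is holomorphic, and
Lemma \ref{lem:gauss} gives
$$f=\Psi_k(F_1)\,g_1=\Psi_k(F_1)\;\Psi_6(\tau\circ g_1)\;\iota(\rho\circ g_1).$$
The holomorphic mapping $\rho\circ g_1:X\to\Sp_{2n-2}(\C)$ is null-homotopic, because
$\rho\circ g_t$ joins it to the constant $\rho(I_{2n})$. By the induction hypothesis and
\eqref{eq:iota}, we have $\iota(\rho\circ g_1)=\Psi_{K(n-1,d)}(H)$ for a holomorphic mapping
$H:X\to(\Sym_n)^{K(n-1,d)}$. All three products have even length, so $f=\Psi_K\circ G$ with
$$G=(F_1,\ \tau\circ g_1,\ H),\qquad K=K(n,d):=k(n,2d)+6+K(n-1,d). \qedhere$$
\end{proof}

The version with parameters stated in \cite{Sch22} needs no new argument. For a compact Hausdorff
space $P$, call a mapping on $P\times X$ \emph{$X$-holomorphic} if it is continuous and is
holomorphic on $X$ for each fixed point of $P$.

\begin{theorem}[Factorization with parameters]
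There is an even number $K'=K'(n,m)$ with the following property. Let $P$ be a compact Hausdorff
space and $X$ a finite dimensional reduced Stein space such that $P\times X$ has covering
dimension at most $m$. Then every null-homotopic $X$-holomorphic mapping $P\times X\to\SpC$
equals $\Psi_{K'}\circ G$ for an $X$-holomorphic mapping $G:P\times X\to(\Sym_n)^{K'}$.
\end{theorem}

\begin{proof}
The space $P\times X$ is paracompact and Hausdorff, hence normal, so Corollary \ref{cor:cont}
applies to it. Elliptic submersions have the parametric Oka property: every continuous lifting of
an $X$-holomorphic mapping $P\times X\to B$ is homotopic through liftings to an $X$-holomorphic
one (see \cite{For10b} for Euclidean compacts $P$ and \cite{Kus21} in general). With this in
place of Theorem \ref{thm:oka}, the proofs of Corollary \ref{cor:pivot} and Theorem
\ref{thm:main} go through with $k=k(n,m)$ and with ``$X$-holomorphic'' in place of
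``holomorphic''.
\end{proof}

\section{Ellipticity of the projection \texorpdfstring{$\pi$}{pi}}

Just one property of $p_k$ matters.

\begin{lemma}\label{lem:spray}
Let $B$ be a complex manifold and let $p:B\times\C^N\to\C$ be a holomorphic function which has
degree at most one in each of the coordinates $z_1,\dots,z_N$ of $\C^N$ separately. Then the
projection $\pi$ from $E=\{p\neq0\}$ to $B$ is an elliptic submersion.
\end{lemma}

\begin{proof}
Since $E$ is open in $B\times\C^N$, the mapping $\pi$ is a submersion, and $\ker d\pi$ is spanned
by $\partial/\partial z_1,\dots,\partial/\partial z_N$. Write $\partial_jp=\partial p/\partial z_j$
and let $\varepsilon$ be the entire function $\varepsilon(u)=(e^u-1)/u$, $\varepsilon(0)=1$. For
$y=(b,z)\in E$ and $t\in\C$, let $\varphi_j^t(y)$ be the point obtained from $y$ by the
substitution
$$z_j\ \longmapsto\ z_j+t\,p(y)\,\varepsilon\bigl(t\,\partial_jp(y)\bigr).$$
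(This is the flow of $p\,\partial/\partial z_j$.) It depends holomorphically on $(y,t)$. Because
$p$ is affine in $z_j$,
$$p\bigl(\varphi_j^t(y)\bigr)
=p(y)+\partial_jp(y)\cdot t\,p(y)\,\varepsilon\bigl(t\,\partial_jp(y)\bigr)
=p(y)\,e^{t\,\partial_jp(y)}\neq0,$$
so $\varphi_j^t$ maps $E$ into $E$. Hence
$$s(y,t_1,\dots,t_N)=\varphi_1^{t_1}\circ\dots\circ\varphi_N^{t_N}(y)$$
defines a holomorphic mapping $E\times\C^N\to E$. It leaves $b$ unchanged and satisfies
$s(y,0)=y$. Its derivative with respect to $t_j$ at $t=0$ is $p(y)\,\partial/\partial z_j$, and
these $N$ vectors span $\ker d\pi_y$ because $p(y)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
Identify $(\Sym_n)^k$ with $\C^N$, $N=kn(n+1)/2$. For $z=(Z_1,\dots,Z_k)$ we have
$$\Psi_k(z)^{-1}g=U(-Z_k)L(-Z_{k-1})\cdots U(-Z_2)L(-Z_1)\,g.$$
Each coordinate of $z$ occurs in exactly one of the factors, and that factor is an affine
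function of it. So every entry of the product, and in particular $p_k$, has degree at most one in
each coordinate. Apply Lemma \ref{lem:spray} with $B=\SpC$.
\end{proof}

\begin{Rem}
The same argument proves the theorem of \cite{IK12} for $\SL_n(\C)$. Let $\Psi(z)$ be an
alternating product of lower and upper unitriangular matrices, with their free entries as the
coordinates $z$. By \cite{Vas88} we can write $f^{-1}=\Psi\circ F$ with $F$ continuous and a
bounded number of factors, and Lemma \ref{lem:spray} applies to $p(g,z)=(\Psi(z)g)_{11}$. The
counterpart of Lemma \ref{lem:gauss} is ordinary elimination: use the pivot to make the $(2,1)$
entry equal to $1$, use that entry to make the pivot equal to $1$, and clear the rest of the first
column and row.
\end{Rem}

\end{document}
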